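\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}

\title{A Short Proof of the Characterization of Bounded Subspaces of the Gromov--Hausdorff Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the Gromov--Hausdorff space of compact metric spaces. Fukano showed that a separable bounded metric space embeds isometrically into $\M$ exactly when each of its closed balls has Kuratowski measure of noncompactness at most its radius, and he gave two other equivalent conditions. We give a short, self-contained proof of the whole theorem. The embedding is an explicit family of metrics on one space of sequences of residues modulo primes. The lower bound for the Gromov--Hausdorff distance is obtained by following a single polygon through a correspondence. Neither universal families of graphs nor Gromov--Hausdorff limits are needed.
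\end{abstract}

\section{Introduction}\label{sec:intro}

Write $(\M,\dGH)$ for the Gromov--Hausdorff space, whose points are the nonempty compact metric spaces up to isometry. The aim of this paper is to give a simpler proof of the theorem that describes its bounded subspaces.

Iliadis, Ivanov and Tuzhilin \cite{IIT} showed that $\M$ contains an isometric copy of every finite metric space, and Fukano \cite[Theorem~1.1]{FukanoCompact} extended this to compact spaces. If noncompact spaces are admitted as points of the target, then all bounded metric spaces embed \cite{ITclass}, and in fact all metric spaces do \cite{FukanoExtended}. For $\M$ itself there are obstructions. One is that $\M$ is separable. Fukano identified the only other obstruction for bounded spaces in the following theorem, whose notation is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{Fukano \cite[Theorem~1.1]{Fukano}}]\label{thm:main}
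For a separable bounded metric space $X$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There is an isometric embedding of $X$ into $(\M,\dGH)$.
\item Condition $(F)$ holds for $X$.
\item $\alpha_X(\overline B_X(o,r))\le r$ whenever $o\in X$ and $r>0$.
\item $\alpha_X(A)=\chi_X(A)$ whenever $\varnothing\ne A\subseteq X$.
\end{enumerate}
\end{theorem}

The difficulty lies in constructing the embedding. The proof in \cite{Fukano} represents an arbitrary countable partial order by homomorphisms of $3$-colored finite graphs, and uses this to build a tower of graphs over a nested sequence of partitions. The graphs are turned into finite metric spaces. Their distances are computed by showing that a correspondence of small distortion preserves colors and induces a forbidden homomorphism, one connected component at a time. Gromov's compactness theorem, a diagonal argument and the completeness of $\M$ then give the embedding.

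We instead attach one prime $p$, and the group $\ZZ/p\ZZ$, to each member of a sequence of partitions of $X$. For every $x\in X$, formula \eqref{eq:metric} directly defines a compact metric on a fixed set of sequences of residues. The lower bound for $\dGH$ comes from the fact that $N$ equal steps $\pm1$ in $\ZZ/p\ZZ$ return to their starting point only if $p$ divides $N$. This removes the representation of partial orders, the tower of graphs, the analysis of colors and components under a correspondence, and the passage to the limit. The only property of $\dGH$ that we use is its expression through correspondences. The spaces obtained have diameter at most $6\diam X$ when $X$ has more than one point; the constructions in \cite{Fukano} and \cite{FukanoCompact} give the factors $16$ and $76$.

Several ideas are due to Fukano. Propositions~\ref{prop:intrinsic} and~\ref{prop:necessity} and Lemma~\ref{lem:partitions} are shortened forms of arguments in \cite[Propositions~3.1 and~3.2, Lemma~3.4]{Fukano}. The shape of our metric, with three colors, an ultrametric within each color, and distances to partition members recorded between colors, comes from \cite[Proposition~3.7]{Fukano}. Divisibility of cycle lengths enters his proof through \cite[Lemma~3.5]{Fukano} and is a known tool for graph homomorphisms; see \cite[Section~2.2]{FHLN}. Metrics on a fixed sequence space were used for compact $X$ in \cite{FukanoCompact}, with a different rigidity argument. No result of these papers is assumed below.

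Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:proof} contains the proof.

\section{Preliminaries}\label{sec:prelim}

Metric spaces are nonempty, and their metrics are denoted by $d$ unless another name is given. We write $\overline B_X(o,r)=\{x\in X:d(o,x)\le r\}$ and $d(z,U)=\inf_{u\in U}d(z,u)$. By the triangle inequality,
\begin{equation}\label{eq:set-distance}
 d(z,U)\le d(z,w)\le d(z,U)+\diam U\qquad(w\in U).
\end{equation}

\begin{definition}
A metric space $X$ satisfies \emph{condition $(F)$} if, for all $o\in X$ and $\eta>0$, its points can be colored with finitely many colors so that
\[
 d(x,y)\le\max\{d(o,x),d(o,y)\}+\eta
\]
whenever $x$ and $y$ have the same color. In other words, the graph joining the pairs that violate this inequality has finite chromatic number.
\end{definition}

\begin{definition}
For a nonempty bounded set $A\subseteq X$, the \emph{Kuratowski} and \emph{Hausdorff measures of noncompactness} are, respectively,
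\begin{align*}
 \alpha_X(A)&=\inf\{r>0:\text{finitely many subsets of $X$ of diameter at most $r$ cover $A$}\},\\
 \chi_X(A)&=\inf\{r>0:\text{finitely many balls $\overline B_X(o,r)$ with $o\in X$ cover $A$}\}.
\end{align*}
\end{definition}

A set of diameter at most $r$ lies in the closed $r$-ball about any of its points, so $\chi_X(A)\le\alpha_X(A)$.

\begin{definition}
A \emph{correspondence} between metric spaces $K$ and $L$ is a set $R\subseteq K\times L$ that projects onto both factors. Its \emph{distortion} is
\[
 \dis R=\sup\bigl\{|d(z,w)-d(z',w')|:(z,z'),(w,w')\in R\bigr\}.
\]
\end{definition}

\begin{proposition}[{\cite[Theorem~7.3.25]{BBI}}]
If $K$ and $L$ are compact metric spaces, then
\begin{equation}\label{eq:gh}
 \dGH(K,L)=\frac12\inf_R\dis R,
\end{equation}
where $R$ ranges over the correspondences between $K$ and $L$.
\end{proposition}

The reader may take \eqref{eq:gh} as the definition of $\dGH$.

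\section{Proof of the Main Theorem}\label{sec:proof}

We begin with the intrinsic conditions, adding the form in which they will be used.

\begin{proposition}\label{prop:intrinsic}
For a bounded metric space $X$, each of \textup{(ii)}, \textup{(iii)} and \textup{(iv)} is equivalent to the following condition.
\begin{enumerate}[label=\textup{(\roman*)},start=5,nosep]
\item For all $o\in X$ and $\eta>0$, there is a finite family $\mathcal U$ of nonempty subsets of $X$ such that every $x\in X$ lies in some $U\in\mathcal U$ with $\diam U\le d(o,x)+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(ii)$\Rightarrow$(iii). For every $\eta>0$, the color classes cut $\overline B_X(o,r)$ into finitely many sets of diameter at most $r+\eta$.

(iii)$\Rightarrow$(v). Put $\eps=\eta/2$. For each integer $j$ with $0\le j\eps\le\diam X$, cover $\overline B_X(o,(j+1)\eps)$ by finitely many nonempty sets of diameter at most $(j+2)\eps$. Let $\mathcal U$ consist of all these sets. For a given $x$, the cover with $j=\lfloor d(o,x)/\eps\rfloor$ contains a suitable $U$.

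(v)$\Rightarrow$(ii). Color each $x$ by a set $U$ provided for it by (v). If $y$ has the same color, then $d(x,y)\le\diam U\le d(o,x)+\eta$.

(iii)$\Leftrightarrow$(iv). Assume (iii). If finitely many closed $r$-balls cover $A$, then subdividing each of them shows that $\alpha_X(A)\le r$. Hence $\alpha_X(A)\le\chi_X(A)$, and (iv) follows. The converse holds because $\chi_X(\overline B_X(o,r))\le r$.
\end{proof}

Next we show that these conditions are necessary.

\begin{proposition}\label{prop:necessity}
Every metric space $X$ that embeds isometrically into $\M$ satisfies \textup{(iii)}.
\end{proposition}

\begin{proof}
Fix $K\in\M$ and $r,\eps>0$. It suffices to divide the ball $\overline B_{\M}(K,r)$ into finitely many classes of diameter at most $r+2\eps$, since such a division pulls back under an isometric embedding.

Cover $K$ by nonempty sets $K_1,\dots,K_m$ of diameter at most $\eps$. For each $L$ in the ball, choose a correspondence between $K$ and $L$ of distortion at most $2r+\eps$, and let $L_j\subseteq L$ be the set of points related to a point of $K_j$. The sets $L_j$ are nonempty, cover $L$, and have diameter at most $2r+2\eps$. For $z\in L$, choose $j(z)$ with $z\in L_{j(z)}$, and give $z$ the label
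\[
 \bigl(j(z),\ \lfloor d(z,L_1)/\eps\rfloor,\ \dots,\ \lfloor d(z,L_m)/\eps\rfloor\bigr).
\]
Since $\diam L\le\diam K+2r+\eps$, the labels lie in a finite set independent of $L$. Classifying the spaces $L$ by the set of labels that occur in them therefore gives finitely many classes.

If $L$ and $L'$ are in the same class, the pairs of points with equal labels form a correspondence between them. Let $(z,z')$ and $(w,w')$ be two such pairs. Put $j=j(w)=j(w')$ and $k=\lfloor d(z,L_j)/\eps\rfloor=\lfloor d(z',L'_j)/\eps\rfloor$. By \eqref{eq:set-distance}, both $d(z,w)$ and $d(z',w')$ lie in $[k\eps,\,k\eps+2r+3\eps]$. Thus the distortion is at most $2r+3\eps$, and $\dGH(L,L')\le r+2\eps$.
\end{proof}

For sufficiency we need one lemma. The partitions in it are not required to refine one another.

\begin{lemma}\label{lem:partitions}
Let $X$ be a separable metric space satisfying \textup{(v)}, with $\diam X\le D$ for some $D>0$. There are partitions $\mathcal P_n$ of $X$ into finitely many nonempty sets, and $1$-Lipschitz functions $r_n:X\to(0,\infty)$, $n\ge0$, such that $\mathcal P_0=\{X\}$, $r_0\equiv D$, and, for every $x\in X$,
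\begin{gather}
 \inf_{n\ge0}r_n(x)=0,\label{eq:small}\\
 d(x,u)\le d(x,C)+r_n(x)\qquad(u\in C\in\mathcal P_n).\label{eq:oscillation}
\end{gather}
\end{lemma}

\begin{proof}
For $n=0$, \eqref{eq:oscillation} is clear. Let $(o_n)_{n\ge1}$ list each point of a countable dense set infinitely often, and put $r_n(x)=d(o_n,x)+2/n$ for $n\ge1$. Then \eqref{eq:small} holds.

Let $\mathcal U_n$ be the family given by (v) for $o=o_n$ and $\eta=1/n$. Let $\mathcal P_n$ consist of the nonempty fibers of the map $u\mapsto(\lfloor n\,d(u,U)\rfloor)_{U\in\mathcal U_n}$, which takes finitely many values because $X$ is bounded. Given $x$, choose $U\in\mathcal U_n$ with $x\in U$ and $\diam U\le d(o_n,x)+1/n$. For $u,v\in C\in\mathcal P_n$, \eqref{eq:set-distance} gives
\[
 d(x,u)\le d(u,U)+\diam U\le d(v,U)+\tfrac1n+\diam U\le d(x,v)+r_n(x).
\]
Take the infimum over $v\in C$.
\end{proof}

\begin{proposition}\label{prop:sufficiency}
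Let $X$ be a separable metric space satisfying \textup{(v)}, with $\diam X\le D$ for some $D>0$. There are compact metric spaces $K_x$, $x\in X$, of diameter at most $6D$, such that $\dGH(K_x,K_y)=d(x,y)$ for all $x,y\in X$.
\end{proposition}

\begin{proof}
Take $\mathcal P_n$ and $r_n$ from Lemma~\ref{lem:partitions}. Assign distinct primes $p_{n,C}$ to the pairs $(n,C)$ with $n\ge0$ and $C\in\mathcal P_n$, starting with $p_{0,X}=3$. Form the finite sets
\[
 V_n=\bigsqcup_{C\in\mathcal P_n}\ZZ/p_{n,C}\ZZ.
\]
If $v\in V_n$ lies in the summand indexed by $C$, write $C(v)=C$ and $p(v)=p_{n,C}$. All the spaces $K_x$ will have the underlying set
\[
 \Omega=\Bigl\{s=(s_n)_{n\ge0}\in\prod_{n\ge0}V_n:\ C(s_m)\cap C(s_n)\ne\varnothing\text{ for all }m,n\Bigr\}.
\]
This is a closed subset of a product of finite sets, so it is compact in the product topology. For every $y\in X$ there is a sequence $s$ with $y\in C(s_n)$ for all $n$, and any such sequence belongs to $\Omega$.

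We call $s_0\in\ZZ/3\ZZ$ the \emph{color} of $s$. For $j\in\ZZ$, let $s+j=(s_n+j)_{n\ge0}$, where each coordinate stays in its own summand. This leaves the sets $C(s_n)$ unchanged, so $s+j\in\Omega$. For $s,t\in\Omega$ of the same color, let
\[
 I(s,t)=\{n\ge0:s_k=t_k\text{ for all }k\le n\},
\]
a nonempty initial segment of $\{0,1,2,\dots\}$, and for $x\in X$ put
\[
 \delta_x(s,t)=\inf_{n\in I(s,t)}r_n(x),
 \qquad
 h_x(s,t)=\sup_{n\in I(s,t)}d(x,C(s_n)).
\]
Both quantities lie in $[0,D]$, are symmetric in $s$ and $t$, and are unchanged when the same integer is added to $s$ and $t$. Finally, for arbitrary $s,t\in\Omega$, define
\begin{equation}\label{eq:metric}
 \rho_x(s,t)=
 \begin{cases}
  \delta_x(s,t)&\text{if }t_0=s_0,\\
  2D+h_x(s+e,t)&\text{if }t_0=s_0+e\text{ with }e\in\{1,-1\},
 \end{cases}
\end{equation}
and let $K_x=(\Omega,2\rho_x)$. Note that $2\rho_x\le6D$.

\medskip\noindent\textit{Claim 1.}\quad Each $K_x$ is a compact metric space.

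The function $\rho_x$ is symmetric because $h_x(s+e,t)=h_x(t-e,s)$. It vanishes on the diagonal by \eqref{eq:small}. It is positive elsewhere, since $I(s,t)$ is finite for distinct $s,t$ of the same color.

For $s,t,u$ of one color, we have
\begin{align}
 \delta_x(s,u)&\le\max\{\delta_x(s,t),\delta_x(t,u)\},\label{eq:ultra}\\
 h_x(s,t)&\le h_x(s,u)+\delta_x(t,u).\label{eq:mixed}
\end{align}
Indeed, $I(s,u)$ contains the shorter of the segments $I(s,t)$ and $I(t,u)$, which gives \eqref{eq:ultra}. For \eqref{eq:mixed}, let $n\in I(s,t)$ and $m\in I(t,u)$. If $n\le m$, then $n\in I(s,u)$, so $d(x,C(s_n))\le h_x(s,u)$. If $n>m$, then $m\in I(s,u)$, and \eqref{eq:oscillation}, applied to a point of $C(s_n)\cap C(s_m)$, gives
\[
 d(x,C(s_n))\le d(x,C(s_m))+r_m(x)\le h_x(s,u)+r_m(x).
\]
Taking the supremum over $n$ and the infimum over $m$ proves \eqref{eq:mixed}.

Now consider a triangle $s,t,u$ in $\Omega$. If it has one color, the triangle inequalities follow from \eqref{eq:ultra}. If it has three colors, they hold because all sides lie in $[2D,3D]$. If it has two colors, say $t_0=u_0=s_0+e$, then \eqref{eq:mixed} with $s+e$ in place of $s$ gives
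\[
 |\rho_x(s,t)-\rho_x(s,u)|\le\rho_x(t,u)\le D\le\rho_x(s,t)+\rho_x(s,u).
\]
Hence $\rho_x$ is a metric.

Sequences that agree in the coordinates $0,\dots,n$ are at $\rho_x$-distance at most $r_n(x)$. By \eqref{eq:small}, the identity map from $\Omega$ with the product topology onto $K_x$ is continuous. Thus $K_x$ is compact.

\medskip\noindent\textit{Claim 2.}\quad $\dGH(K_x,K_y)\le d(x,y)$ for all $x,y\in X$.

The segments $I(s,t)$ do not depend on $x$, and infima and suprema of $1$-Lipschitz functions are $1$-Lipschitz. Hence $|\rho_x(s,t)-\rho_y(s,t)|\le d(x,y)$ for all $s,t$. Apply \eqref{eq:gh} to the identity correspondence.

\medskip\noindent\textit{Claim 3.}\quad $\dGH(K_x,K_y)\ge d(x,y)$ for all $x,y\in X$.

Suppose that $\dGH(K_x,K_y)<c<d(x,y)$; in particular, $c<D$. A correspondence of distortion less than $2c$ contains the graph of a map $f:\Omega\to\Omega$, and
\begin{equation}\label{eq:f}
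 \rho_y(f(s),f(t))>\rho_x(s,t)-c\qquad(s,t\in\Omega).
\end{equation}
Choose $s\in\Omega$ with $y\in C(s_k)$ for all $k$. By \eqref{eq:oscillation}, $d(x,C(s_k))\ge d(x,y)-r_k(x)$, so by \eqref{eq:small} we can fix $n$ with $d(x,C(s_n))\ge c$. Put
\[
 N=p(s_0)p(s_1)\cdots p(s_n),
 \qquad
 s^i=s+i,\quad t^i=f(s^i)\qquad(0\le i<N),
\]
and read superscripts modulo $N$.

Adding $N$ does not change the coordinates $s_0,\dots,s_n$. Therefore $n\in I(s^i+1,s^{i+1})$ for every $i$, including $i=N-1$. It follows that $\rho_x(s^i,s^{i+1})\ge2D+c$. Also $\rho_x(s^i,s^{i+2})\ge2D$, since these two points have different colors. By \eqref{eq:f},
\[
 \rho_y(t^i,t^{i+1})>2D,\qquad\rho_y(t^i,t^{i+2})>D.
\]
Points of the same color are at $\rho_y$-distance at most $D$, so any three consecutive points $t^i,t^{i+1},t^{i+2}$ have three different colors. Thus the color changes by $\pm1$ at each step, and consecutive changes never cancel. Hence there is a single $e\in\{1,-1\}$ such that
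\begin{equation}\label{eq:positive}
 t^{i+1}_0=t^i_0+e\quad\text{and}\quad h_y(t^i+e,t^{i+1})>0\qquad\text{for all }i.
\end{equation}

Call an index $k\ge0$ \emph{regular} if $t^{i+1}_k=t^i_k+e$ for all $i$. If $k$ is regular, going once around the polygon gives $t^i_k=t^i_k+Ne$. So the prime $p(t^i_k)$ divides $N$ and is one of $p(s_0),\dots,p(s_n)$. Since distinct pairs received distinct primes, every regular $k$ satisfies
\begin{equation}\label{eq:regular}
 k\le n\quad\text{and}\quad y\in C(s_k)=C(t^i_k)\qquad\text{for all }i.
\end{equation}
In particular, there is a least index $\ell$ that is not regular. Choose $i$ with $t^{i+1}_\ell\ne t^i_\ell+e$. Every $k\in I(t^i+e,t^{i+1})$ is smaller than $\ell$, hence regular, and so $d(y,C(t^i_k))=0$ by \eqref{eq:regular}. Therefore $h_y(t^i+e,t^{i+1})=0$, contrary to \eqref{eq:positive}. This proves Claim~3 and the proposition.
\end{proof}

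\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:intrinsic} shows that (ii), (iii), (iv) and (v) are equivalent. They follow from (i) by Proposition~\ref{prop:necessity}, and they imply (i) by Proposition~\ref{prop:sufficiency}.
\end{proof}

The construction uses boundedness to make the partitions finite and to keep the three colors apart. It does not address the unbounded case, which is posed in \cite[Problem~3.8]{Fukano}.

\begin{thebibliography}{9}

\bibitem{BBI}
D.~Burago, Y.~Burago and S.~Ivanov,
\emph{A Course in Metric Geometry},
Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{FHLN}
J.~Fiala, J.~Hubi\v{c}ka, Y.~Long and J.~Ne\v{s}et\v{r}il,
\emph{Fractal property of the graph homomorphism order},
European J. Combin. \textbf{66} (2017), 101--109; arXiv:1606.07881.

\bibitem{FukanoCompact}
R.~Fukano,
\emph{Every compact metric space is isometrically embeddable into the Gromov--Hausdorff space},
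preprint (2026), arXiv:2609.21469.

\bibitem{FukanoExtended}
R.~Fukano,
\emph{Every extended metric space is isometrically embeddable into the Gromov--Hausdorff class},
preprint (2026), arXiv:2610.24279.

\bibitem{Fukano}
R.~Fukano,
\emph{Bounded metric spaces embeddable into the Gromov--Hausdorff space},
preprint (2026), arXiv:2611.39977.

\bibitem{IIT}
S.~Iliadis, A.~O.~Ivanov and A.~A.~Tuzhilin,
\emph{Local structure of Gromov--Hausdorff space, and isometric embeddings of finite metric spaces into this space},
Topology Appl. \textbf{221} (2017), 393--398.

\bibitem{ITclass}
A.~O.~Ivanov and A.~A.~Tuzhilin,
\emph{Isometric embeddings of bounded metric spaces in the Gromov--Hausdorff class},
Sb. Math. \textbf{213} (2022), no.~10, 1400--1414.

\end{thebibliography}

\end{document}
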